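\documentclass[a4paper,11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\aut}{\mathrm{aut}}

\title{\large\textbf{HOMOTOPY EQUIVALENT BUT NON-HOMEOMORPHIC NON-COLLAPSED MANIFOLDS OF POSITIVE RICCI CURVATURE}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In each dimension $n\geq 7$ we construct infinitely many simply connected closed manifolds which are homotopy equivalent, pairwise non-homeomorphic, and satisfy $\Ric\geq n-1$ with a common lower volume bound. With $\Ric\geq-(n-1)$ and a diameter bound such families also exist for $n=6$, the least possible dimension. So the finiteness theorem of Grove, Petersen and Wu fails for Ricci curvature even inside one homotopy type. The examples come from a uniform version of the theorem of Poor and Nash: all bundles over $S^m$, $m\geq 3$, with a given Ricci positive fibre and a given compact group of isometries as structure group share one lower volume bound. We also show that Pontrjagin numbers and $\rho$-invariants are unbounded on such families.
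\end{abstract}

\section{Introduction}

In 1970 J. Cheeger \cite{C-70} proved that bounds on the sectional curvature, the diameter and the volume leave only finitely many diffeomorphism types of closed manifolds in a given dimension. In 1990 K. Grove, P. Petersen and J.-Y. Wu \cite{GPW-90} showed that, for homeomorphism types in dimensions at least four, no upper curvature bound is needed.

For Ricci curvature consider the following two classes of closed connected smooth $n$-manifolds. The class $\M(n,v,D)$ consists of those which admit a metric with
\[\Ric\geq-(n-1),\qquad \vol\geq v,\qquad \diam\leq D,\]
and $\M^+(n,v)$ of those which admit a metric with $\Ric\geq n-1$ and $\vol\geq v$. Myers' theorem gives $\M^+(n,v)\subset\M(n,v,\pi)$. M. Anderson \cite{A-90} proved that only finitely many fundamental groups occur in $\M(n,v,D)$. W. Jiang and G. Wei \cite{JW-24} obtained finitely many diffeomorphism types under an additional $L^{n/2}$-bound on the curvature tensor. Without such a bound finiteness fails: G. Perelman \cite{P-97} showed that all connected sums of copies of $\C P^2$ lie in one class $\M^+(4,v)$.

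Perelman's manifolds are distinguished by their Betti numbers. This leaves the following question.

\medskip\noindent
\textit{Does $\M(n,v,D)$, or at least $\M^+(n,v)$, contain only finitely many homeomorphism types in each homotopy type?}
\medskip

\noindent It is the analogue for non-collapsed Ricci curvature of S.-T. Yau's question on homotopy equivalent pinched manifolds \cite[Problem 11]{Y-93}. We know of no earlier answer. Infinite families of homotopy equivalent manifolds with $0\leq\sec\leq1$ and bounded diameter are known, see V. Kapovitch, A. Petrunin and W. Tuschmann \cite{KPT-05}, but by Cheeger's theorem their volumes tend to zero. We answer the question in the negative.

\begin{thm}\label{main}
\begin{itemize}
\item[(i)] For each $n\geq7$ there is $v>0$ such that $\M^+(n,v)$ contains infinitely many pairwise non-homeomorphic manifolds homotopy equivalent to $S^4\times S^{n-4}$.
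\item[(ii)] There are $v,D>0$ such that $\M(6,v,D)$ contains infinitely many pairwise non-homeomorphic manifolds homotopy equivalent to $\C P^3$.
\end{itemize}
\end{thm}

In dimensions at most five, homotopy equivalent simply connected closed smooth manifolds are homeomorphic, by the Poincar\'e conjecture and \cite{F-82,Ba-65}. Hence, for simply connected manifolds, finiteness within a homotopy type holds in all classes $\M(n,v,D)$ if and only if $n\leq5$.

In the 1970s W. Poor \cite{Po-75} and J. Nash \cite{N-79} constructed metrics of positive Ricci curvature on fibre bundles by shrinking the fibres. The larger the characteristic classes are, the more the fibres have to be shrunk. Our main geometric result says that over a sphere this loss of volume can be avoided.

\begin{thm}\label{bundles}
Let $F$ be a closed connected Riemannian $q$-manifold with $\Ric>0$, let $G$ be a compact Lie group acting isometrically on $F$, and let $m\geq3$. There is $v>0$ such that the total space of every $F$-bundle over $S^m$ with structure group $G$ lies in $\M^+(m+q,v)$.

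Moreover, the metrics can be chosen arbitrarily close in the Gromov--Hausdorff sense to one suspension over $S^{m-1}\times F$, which does not depend on the bundle.
\end{thm}

In dimension six the geometric bounds restrict neither the cup product nor the Pontrjagin class.

\begin{thm}\label{six}
For each $b$ there are $v,D>0$ such that $\M(6,v,D)$ contains every closed simply connected spin $6$-manifold with torsion-free homology and $b_2+b_3\leq b$.
\end{thm}

Theorem \ref{bundles} has the following further consequences.

\begin{cor}\label{cons}
For suitable constants $v>0$ the following hold.
\begin{itemize}
\item[(i)] $\M^+(7,v)$ contains $2$-connected rational homology spheres with $H^4\cong\Z/k$ for every $k\geq1$.
\item[(ii)] For each $j\geq0$ the Pontrjagin number $p_1^{3+j}$ is unbounded on the manifolds in $\M^+(12+4j,v)$ which are homotopy equivalent to $S^4\times\HH P^2\times\C P^{2j}$.
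\item[(iii)] For each prime $p\geq5$ the class $\M^+(11,v)$ contains infinitely many pairwise non-homeomorphic manifolds with fundamental group $\Z/p$ which are simply and tangentially homotopy equivalent, and whose universal covers are all diffeomorphic to $S^4\times S^7$.
\end{itemize}
\end{cor}

\noindent The paper has the following parts.

\medskip\noindent
\textit{A filling construction:} T. Colding and A. Naber \cite[Lemma 2.1]{CN-13} showed that the cross-section of a Ricci nonnegative cone can move along a path of metrics at an arbitrarily small cost in volume. E. Bru\`e, A. Naber and D. Semola \cite{BNS-25} used Ricci positive paths from a metric to its pull-back by a diffeomorphism in their counterexample to Milnor's conjecture. We combine these two ideas with finite generation. Finitely many such paths, concatenated at smaller and smaller scales, fill one fixed conical singularity in infinitely many ways.

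\medskip\noindent
\textit{Non-collapsed bundles:} We apply this to clutching functions and prove Theorem \ref{bundles}. The fibres are shrunk only as much as is needed for a set of generators of $\pi_{m-1}(G)$.

\medskip\noindent
\textit{A homotopy classification:} We describe three sequences of bundles over $S^4$, infinitely many members of each being fibre homotopy trivial.

\medskip\noindent
\textit{Distinguishing homeomorphism types:} Pontrjagin classes and $\rho$-invariants grow linearly along these sequences. This proves Theorem \ref{main}(i) and Corollary \ref{cons}.

\medskip\noindent
\textit{Manifolds of dimension six:} We twist along finitely many $2$-spheres and use Wall's classification to prove Theorems \ref{six} and \ref{main}(ii).

\medskip\noindent
\textit{Remarks:} We list the cases which are not covered.

\section{A filling construction}

Let $(N,h)$ be a closed connected Riemannian manifold of dimension $d\geq2$ with $\Ric>0$. We call a diffeomorphism $\varphi$ of $N$ \textit{admissible} if there is a smooth path of metrics $h_s$, $s\in[0,1]$, from $h$ to $\varphi^*h$ such that
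\begin{itemize}
\item the path is constant near $s=0$ and near $s=1$,
\item each $h_s$ has positive Ricci curvature,
\item each $h_s$ has the same Riemannian density as $h$.
\end{itemize}
An admissible $\varphi$ preserves the density of $h$. The path $(\varphi^{-1})^*h_{1-s}$ shows that $\varphi^{-1}$ is admissible. If $k_s$ is such a path for $\chi$, then $h_s$ followed by $\varphi^*k_s$ leads from $h$ to $(\chi\varphi)^*h$.

Let $\Gamma$ be a group generated by finitely many admissible diffeomorphisms. Fix paths for the generators, for their inverses and for the identity. If $\varphi\in\Gamma$ is a word of length $L\geq1$ in these elements, concatenation gives a smooth path $h_s$, $s\in[0,L]$, from $h$ to $\varphi^*h$. Each of its $L$ pieces is the pull-back of one of the finitely many fixed paths by a diffeomorphism.

Put $B=\frac12h_s^{-1}\partial_sh_s$ and $\dot B=\partial_sB$. These endomorphisms are self-adjoint for $h_s$, and they are trace-free because the density is constant. By compactness there are $\kappa>0$ and $\Lambda\geq1$, \textit{independent of $\varphi$ and $L$}, such that
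\begin{equation}\label{bounds}
\Ric_{h_s}\geq\kappa,\qquad |B|,\ |\dot B|,\ |\mathrm{div}B|\leq\Lambda\qquad\text{for all }s\in[0,L].
\end{equation}
Here the Hilbert--Schmidt norms and the divergence refer to $h_s$.

The next lemma is a form of \cite[Lemma 2.1]{CN-13}. We include a proof because the uniformity in $L$ is essential for us.

\begin{lem}\label{collar}
Let $c>0$ satisfy $4d\Lambda c^2\leq\kappa$. For every path as above there are $\delta>0$ and $\eta\in(0,\frac12]$ such that, with $R=e^{L/\delta}$ and $\psi(r)=cr^{1-\eta}$, the metric
\[g=dr^2+\psi(r)^2\,h_{\delta\log r}\qquad\text{on }[1,R]\times N\]
has positive Ricci curvature, and $c/2<\psi'(R)<c$.
\end{lem}
\textbf{Proof.} Let $\eta=\Lambda^2(1+4/\kappa)\delta^2$, with $\delta\leq1$ so small that $\eta\leq\frac12$. Write $s=\delta\log r$, and denote $r$-derivatives by a prime.

For a metric $dr^2+g_r$ with shape operator $S=\frac12g_r^{-1}g_r'$, and $X$ tangent to $N$, the Ricci tensor is given by
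\begin{align*}
\Ric(\partial_r,\partial_r)&=-\tr S'-\tr S^2,\\
\Ric(\partial_r,X)&=(\mathrm{div}S)(X)-X(\tr S),\\
\Ric(X,X)&=\Ric_{g_r}(X,X)-g_r\big((S'+(\tr S)S)X,X\big).
\end{align*}
In our case $S=\frac{\psi'}{\psi}I+s'B$ and $\tr S=d\frac{\psi'}{\psi}$. Since $d(1-\eta)\geq1$, the first formula gives
\begin{equation}\label{rr}
\Ric(\partial_r,\partial_r)=-d\frac{\psi''}{\psi}-s'^2|B|^2\geq\frac{\eta-\Lambda^2\delta^2}{r^2}=\frac{4\Lambda^2\delta^2}{\kappa r^2}.
\end{equation}
Let $X$ be a unit vector for $g$. Its $h_s$-length is $1/\psi$, so
\begin{equation}\label{rx}
|\Ric(\partial_r,X)|=|s'(\mathrm{div}B)(X)|\leq\frac{\Lambda\delta}{r\psi}.
\end{equation}
Finally
\[S'+(\tr S)S=\Big(\frac{\psi''}{\psi}+(d-1)\frac{\psi'^2}{\psi^2}\Big)I+\frac{\delta\,(d(1-\eta)-1)}{r^2}B+\frac{\delta^2}{r^2}\dot B.\]
The last two terms together have norm at most $d\Lambda/r^2$. On $[1,R]$ we have $\psi''<0$, $0<\psi'<c$ and $\psi\leq cr$. Therefore
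\begin{equation}\label{xx}
\Ric(X,X)\geq\frac{\kappa-(d-1)c^2-d\Lambda c^2}{\psi^2}\geq\frac{\kappa}{2\psi^2}.
\end{equation}
The product of the lower bounds in (\ref{rr}) and (\ref{xx}) is twice the square of the upper bound in (\ref{rx}). Hence $\Ric>0$.

It remains to observe that $\psi'(R)=c(1-\eta)e^{-L\eta/\delta}$. Since $\eta$ is a fixed multiple of $\delta^2$, this tends to $c$ as $\delta\to0$. \hfill$\square$

\medskip
We use Perelman's gluing theorem, see \cite[Section 4]{P-97} and \cite[Section 2]{BWW-19}. \textit{Suppose that two compact manifolds with $\Ric>0$ are glued by an isometry between boundary components, and that the sum of the second fundamental forms for the outward normals is positive definite. Then the metric can be smoothed, in an arbitrarily small neighbourhood of the gluing hypersurface, to a metric with $\Ric>0$.}

For a compact manifold $W$ with boundary $N$ and $\varphi\in\Gamma$ let
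\[W_\varphi=W\cup\big([\varepsilon,\tfrac\pi2]\times N\big),\qquad x\in\partial W\text{ identified with }(\varepsilon,\varphi(x)).\]
Gluing a rescaled convex manifold into the tip of a suspension is a standard step, compare \cite{CN-13,R-24}. The point of the following proposition is that the suspension does not depend on $\varphi$.

\begin{prop}\label{fill}
Let $W$ be a compact connected Riemannian manifold with $\Ric>0$, whose boundary is $(N,h)$ and has positive definite second fundamental form. Let $\Gamma$ be as above. There is $A>0$ such that, for every $\varphi\in\Gamma$ and every $\varepsilon\in(0,1)$, the manifold $W_\varphi$ has a metric with the following properties:
\begin{itemize}
\item[(a)] $\Ric\geq d$;
\item[(b)] on $[\varepsilon,\frac\pi2]\times N$ the metric equals $dr^2+A^2\sin^2\!r\;h$;
\item[(c)] every other point lies within distance $3\varepsilon$ of $\{\varepsilon\}\times N$.
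\end{itemize}
\end{prop}
\textbf{Proof.} Choose $c>0$ smaller than all principal curvatures of $\partial W$, and with $4d\Lambda c^2\leq\kappa$. Put $A=c/2$. These numbers do not depend on $\varphi$.

\textit{Step 1.} Multiply the metric of $W$ by $c^2$. The boundary becomes $(N,c^2h)$, with principal curvatures greater than $1$. Take the cylinder of Lemma \ref{collar} for a path from $h$ to $\varphi^*h$. Its end $r=1$ is also $(N,c^2h)$. Since $B=0$ near $s=0$, its principal curvatures for the outward normal $-\partial_r$ equal $-(1-\eta)$.

The gluing theorem now gives a metric with $\Ric>0$ on $W'=W\cup([1,R]\times N)$. Near the boundary $r=R$ this metric is $dr^2+\psi^2\varphi^*h$. Using $\varphi$ as the new coordinate on $N$, we write it there as $dr^2+\psi^2h$.

\textit{Step 2.} Multiply the metric of $W'$ by $\lambda^2$. Near the boundary it becomes $dt^2+u(t)^2h$, where $u(t)=\lambda\psi(t/\lambda)$ up to a translation of $t$. Rescaling does not change the slope of the warping function. Since $W'$ is compact and $\psi''<0$, for small $\lambda$ the following hold:
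\begin{itemize}
\item $\Ric\geq d$ and $\diam\,W'\leq\varepsilon$;
\item $u''<-u$ and $A<u'<c$ near the boundary;
\item the boundary value of $u$ is $A\sin t_0$ for some $t_0\in(0,\varepsilon/2)$.
\end{itemize}
Translate $t$ so that the boundary is $t=t_0$. Choose $\theta>0$ so that the above description is valid on $[t_0-\theta,t_0]$. Extend $u$ by $u(t)=A\sin t$ for $t\geq t_0$. The derivative of $u$ jumps downwards at $t_0$, so $u''+u\leq0$ in the sense of distributions. Moreover $0<u\leq A$ and $|u'|\leq c$ on $[t_0-\theta,\frac\pi2]$.

\textit{Step 3.} Let $\chi_\tau\geq0$ be an even smooth function supported in $[-\tau,\tau]$, normalized by $\int\chi_\tau(t)\cos t\,dt=1$. Put $u_\tau=u*\chi_\tau$. Then $u_\tau''+u_\tau\leq0$, and the normalization gives $u_\tau(t)=A\sin t$ for $t\geq t_0+\tau$.

On $[t_0-\frac\theta2,t_0-\frac\theta4]$ the inequality $u''+u<0$ is strict, and $u_\tau\to u$ in $C^2$ as $\tau\to0$. On this interval we pass from $u$ to $u_\tau$ with a fixed cut-off function. For small $\tau$ we obtain a smooth positive function $w$ which equals $u$ near $t_0-\theta$, equals $A\sin t$ for $t\geq\varepsilon$, and satisfies
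\[w''\leq-w,\qquad w^2+w'^2\leq4c^2.\]
The metric $dt^2+w^2h$ has no mixed Ricci terms, and $\Ric(\partial_t,\partial_t)=-dw''/w\geq d$. Since $\kappa\geq4(d-1)c^2$, for a unit vector $X$ tangent to $N$ we get
\[\Ric(X,X)\geq-\frac{w''}{w}+\frac{\kappa-(d-1)w'^2}{w^2}\geq1+(d-1)=d.\]
Attach $[t_0,\frac\pi2]\times N$ to $W'$, and use this metric for $t\geq t_0-\theta$. The resulting manifold is $W_\varphi$, and (a) and (b) hold. For small $\tau$ the metric of $W'$ has been changed arbitrarily little in $C^0$, which gives (c). \hfill$\square$

\section{Non-collapsed bundles}

Let $(F,g_F)$, $G$ and $m$ be as in Theorem \ref{bundles}, and let $N=S^{m-1}\times F$. A smooth map $a:S^{m-1}\to G$ defines the diffeomorphism
\[\varphi_a(x,y)=(x,a(x)y)\]
of $N$, and $\varphi_{ab}=\varphi_a\varphi_b$ for the pointwise product. Let $g_S$ be the unit round metric on $S^{m-1}$.

\begin{lem}\label{adm}
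For all sufficiently small $\tau>0$, depending on $a$, the diffeomorphism $\varphi_a$ is admissible for $h=g_S+\tau^2g_F$.
\end{lem}
\textbf{Proof.} Let $\omega=a^{-1}da$. For $\xi\in TS^{m-1}$ let $\omega(\xi)^*$ be the Killing field on $F$ induced by $\omega(\xi)$. Choose a smooth function $\beta:[0,1]\to[0,1]$ which is $0$ near $0$ and $1$ near $1$. Define $h_s$ by
\[|(\xi,\zeta)|^2_{h_s}=|\xi|_{g_S}^2+\tau^2\,|\zeta+\beta(s)\omega(\xi)^*|_{g_F}^2.\]
Then $h_0=h$. Since $G$ acts isometrically, $h_1=\varphi_a^*h$. On each tangent space $h_s$ is the pull-back of $h$ by a shear, which has determinant one. So the density does not depend on $s$.

The metric $h_s$ is the connection metric of the $G$-connection $\beta(s)\omega$. It is a Riemannian submersion onto $S^{m-1}$ with totally geodesic fibres isometric to $(F,\tau^2g_F)$. We apply the formulas for the canonical variation \cite[9.70]{Be-87} in an $h_s$-orthonormal frame. The vertical block of the Ricci tensor is $\tau^{-2}\Ric_{g_F}+O(\tau^2)$, the horizontal block is $(m-2)I+O(\tau^2)$, and the mixed block is $O(\tau)$. These estimates are uniform in $s$. Since $m\geq3$, the Ricci curvature is positive for small $\tau$. \hfill$\square$

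\begin{lem}\label{cap}
For each $\tau>0$ the manifold $W=D^m\times F$ has a metric with $\Ric>0$ whose boundary is $(N,g_S+\tau^2g_F)$ and has positive definite second fundamental form.
\end{lem}
\textbf{Proof.} In polar coordinates on $D^m$, with $0\leq t\leq\pi/3$, consider
\[dt^2+4\sin^2(t/2)\,g_S+\tau^2\big(1+\sigma(t^2-\pi^2/9)\big)^2g_F.\]
For $\sigma=0$ this is the product of a spherical cap with $(F,\tau^2g_F)$, so $\Ric>0$. This persists for small $\sigma>0$. The boundary metric is the required one, and both warping functions have positive derivative at $t=\pi/3$. \hfill$\square$

\medskip
The group $\pi_{m-1}(G)$ is finitely generated. Choose smooth based maps $a_1,\dots,a_l$ representing generators. Fix $\tau$ so that Lemma \ref{adm} applies to all of them, and let $\Gamma$ be generated by $\varphi_{a_1},\dots,\varphi_{a_l}$. Pointwise multiplication induces the addition in $\pi_{m-1}(G)$. Hence every class is represented by a map $a$ with $\varphi_a\in\Gamma$. Let $W$ be as in Lemma \ref{cap}, and let $A$ be the constant of Proposition \ref{fill} for $W$ and $\Gamma$.

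\medskip\noindent
\textbf{Proof of Theorem \ref{bundles}.} Every bundle in question is obtained by gluing two copies of $W$ with some $\varphi_a\in\Gamma$. Its total space is therefore diffeomorphic to the union of $W_{\varphi_a}$ and $W_{\mathrm{id}}$ along $\{\frac\pi2\}\times N$.

Give both halves the metrics of Proposition \ref{fill}. They fit together smoothly, because their union contains
\[\big([\varepsilon,\pi-\varepsilon]\times N,\ dr^2+A^2\sin^2\!r\;h\big).\]
We have $\Ric\geq d=m+q-1$, and the volume is at least
\[v=A^d\,\vol(N,h)\int_1^{\pi-1}\sin^d\!r\,dr.\]
This number depends neither on $a$ nor on $\varepsilon$.

By (c) the rest of the manifold consists of two sets of diameter $O(\varepsilon)$, with a constant independent of $a$. Hence the Gromov--Hausdorff distance to the suspension $[0,\pi]\times_{A\sin r}(N,h)$ is $O(\varepsilon)$. \hfill$\square$

\medskip
If only a lower bound for the Ricci curvature is required, the same fillings can be inserted into any manifold.

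\begin{prop}\label{local}
Let $X$ be a closed connected manifold of dimension $n=m+q$ containing finitely many disjoint copies of $D^m\times F$. Consider all manifolds obtained by cutting out these copies and gluing them back with diffeomorphisms $\varphi_a$, where the based maps $a:S^{m-1}\to G$ are arbitrary and may differ from copy to copy. All these manifolds lie in one class $\M(n,v,D)$.
\end{prop}
\textbf{Proof.} Homotopic maps $a$ give diffeomorphic results, so we may assume that all $\varphi_a$ lie in $\Gamma$. Let $X_0$ be the complement of the interiors of the copies. It is compact and connected. Fix a metric on $X_0$ which on a collar of each boundary component equals $dr^2+A^2\sin^2\!r\;h$, with $r\geq\pi/2$. It satisfies $\Ric\geq-C$ for some $C>0$.

Attach the manifolds $W_{\varphi_a}$ with the metrics of Proposition \ref{fill}. The result has $\Ric\geq-C$, volume at least $\vol\,X_0$, and diameter at most $\diam\,X_0+\pi+6$. A fixed rescaling finishes the proof. \hfill$\square$

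\section{A homotopy classification}

Let $\aut(F)$ be the identity component of the space of self-maps of $F$. For a based map $a:S^3\to G$ let $M(a)$ be the $F$-bundle over $S^4$ with clutching function $a$.

\begin{lem}\label{triv}
If $a$ is trivial in $\pi_3(\aut(F))$, there is a simple homotopy equivalence $f:M(a)\to S^4\times F$ which covers the identity of $S^4$ and is the identity over one hemisphere.
\end{lem}
\textbf{Proof.} Write $M(a)=(D_-^4\times F)\cup_{\varphi_a}(D_+^4\times F)$, and extend $a$ to $\bar a:D^4_-\to\aut(F)$. Let $f$ be the identity on $D_+^4\times F$, and let $f(x,y)=(x,\bar a(x)y)$ on $D^4_-\times F$.

On both pieces $f$ is homotopic to the identity, and on their intersection it is a diffeomorphism. The sum theorem for Whitehead torsion \cite[\S23]{Co-73} shows that $f$ is a simple homotopy equivalence. \hfill$\square$

\medskip
We consider three choices of $F$, $G$ and $a$. In each case $F$ carries its standard metric.
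\begin{itemize}
\item[(I)] $F=S^{n-4}\subset\R^3\oplus\R^{n-6}$ with $n\geq7$. The group $G=SO(3)$ acts on the first summand, and $a$ generates $\pi_3(G)$. We write $M_k=M(a^k)$.
\item[(II)] $F=\HH P^2$ and $G=Sp(3)$, and $a$ is the inclusion of $S^3=Sp(1)$. We write $P_k=M(a^k)$.
\item[(III)] $F=L=S^7/(\Z/p)$ for a prime $p\geq5$. A generator $g$ of $\Z/p$ acts on $\C^2\oplus\C^2$ by $(e^{i\theta},e^{2i\theta})$, where $\theta=2\pi/p$. The group is $G=SU(2)\times SU(2)$, and $a(x)=(x,x^{-1})$ for $x\in S^3=SU(2)$. We write $Y_k=M(a^k)$.
\end{itemize}

\begin{lem}\label{finite}
In each case $a$ has finite order in $\pi_3(\aut(F))$. In case (I) the order divides $12$.
\end{lem}
\textbf{Proof.} (I) For $n=7$ the group $SO(3)$ fixes a point of $S^3$. So the class of $a$ comes from $\pi_3(\Omega^3S^3)\cong\pi_6(S^3)\cong\Z/12$. For $n>7$ we suspend.

(II) The group $\pi_3(\aut(F))$ is finitely generated. Rationally it is the homology, in degree $3$, of the complex of derivations of the minimal model \cite[\S11]{S-77}. This model has generators $z$ of degree $4$ and $y$ of degree $11$, with $dy=z^3$. The derivations lowering degree by $3$ are the multiples of $z^2\partial_y$. This derivation is a multiple of the boundary $[d,\partial_z]$, so the group is finite.

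(III) By obstruction theory $\pi_3(\aut(L))$ has a finite filtration by subquotients of the groups $H^i(L;\pi_{i+3}(S^7))$, $0\leq i\leq7$. These vanish for $i<4$. For $i=4$ we get $\Z/p$, and for $i>4$ the coefficient groups are finite. \hfill$\square$

\medskip
Thus in each case there is $k_0>0$ such that Lemma \ref{triv} applies to $a^k$ for all $k\in k_0\Z$. In case (I) we can take $k_0=12$.

Let $u$ be a generator of $H^4(S^4;\Z)$, and let $U_k$ be the $SU(2)$-vector bundle with $c_2(U_k)=ku$. For a suitable sign of $u$ we have
\[Y_k=S(U_k\oplus U_{-k})/(\Z/p).\]
The bundle $U_k\oplus U_{-k}$ has $c_2=0$, so it is trivial. Hence the universal cover of $Y_k$ is diffeomorphic to $S^4\times S^7$.

\begin{lem}\label{tang}
If $k$ is divisible by $k_0p^5$, then the map $f:Y_k\to Y_0=S^4\times L$ of Lemma \ref{triv} is a tangential homotopy equivalence.
\end{lem}
\textbf{Proof.} Let $\lambda$ be the flat line bundle on $Y_k$ defined by the character $g\mapsto e^{i\theta}$. We omit the pull-back from $S^4$ in the notation. The tangent bundle of $Y_k$ is stably the real bundle underlying $U_k\otimes\lambda\oplus U_{-k}\otimes\lambda^2$. In $K(S^4)$ we have $U_k=2+k\beta$ for a generator $\beta$ of $\tilde K(S^4)$. So this complex bundle has the class
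\[2\lambda+2\lambda^2+k\beta(\lambda-\lambda^2).\]
As $\dim Y_k=11$, the class $\lambda-\lambda^2$ is pulled back from the reduced $K$-theory of an $11$-dimensional lens space. That group has order $p^5$, so the last summand vanishes.

The map $f$ is the identity on a fibre. It therefore pulls the bundle $\lambda$ of $Y_0$ back to the bundle $\lambda$ of $Y_k$. Hence $f^*TY_0$ and $TY_k$ are stably isomorphic. \hfill$\square$

\section{Distinguishing homeomorphism types}

\textbf{Proof of Theorem \ref{main}(i).} By Theorem \ref{bundles} all manifolds $M_k$ lie in one class $\M^+(n,v)$. By Lemmas \ref{triv} and \ref{finite} the manifolds $M_{12k}$ are homotopy equivalent to $S^4\times S^{n-4}$.

The manifold $M_k$ is the sphere bundle of $E_k\oplus\R^{n-6}$, where $E_k$ has rank three and $p_1(E_k)=\pm4ku$. Its tangent bundle is stably the pull-back of $E_k$, so $p_1(M_k)=\pm4ku$. The sphere bundle has a section. Hence $H^4(M_k;\Z)$ is free, and $u$ is a primitive element of it.

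Rational Pontrjagin classes are homeomorphism invariants \cite{No-65}. Therefore the divisibility $4|k|$ of $p_1(M_k)$ is a homeomorphism invariant. The manifolds $M_{12k}$, $k\geq1$, are thus pairwise non-homeomorphic. \hfill$\square$

\medskip\noindent
\textbf{Proof of Corollary \ref{cons}.} (i) Apply Theorem \ref{bundles} with $F=G=S^3$ and $m=4$. The principal bundle with Euler number $k$ is $2$-connected and has $H^4\cong\Z/k$.

\smallskip
(ii) Theorem \ref{bundles} with fibre $\HH P^2\times\C P^{2j}$ puts all manifolds $P_k\times\C P^{2j}$ into one class $\M^+(12+4j,v)$. For $k\in k_0\Z$ they have the required homotopy type.

The manifold $P_k$ is the projective bundle of a quaternionic bundle $V$ of rank three. The formal roots of $V$ are $\pm x_1,0,0,0,0$, where $\sigma:=x_1^2=\pm ku$. Let $\ell$ be the tautological line bundle, with roots $\pm t$, and put $z=t^2$. Then $z^3=\sigma z^2$ and $\sigma^2=0$.

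The sum of the vertical tangent bundle and $\mathrm{Hom}_\HH(\ell,\ell)$ is $\mathrm{Hom}_\HH(\ell,V)$. Hence
\[p_1(P_k)=(t+x_1)^2+(t-x_1)^2+4t^2-(2t)^2=2z+2\sigma.\]
It follows that $p_1^3=8(z^3+3\sigma z^2)=32\sigma z^2$, so $p_1^3[P_k]=\pm32k$. Therefore
\[p_1^{3+j}[P_k\times\C P^{2j}]=\pm32k\binom{3+j}{3}(2j+1)^j,\]
which is unbounded.

\smallskip
(iii) All $Y_k$ lie in one class $\M^+(11,v)$ by Theorem \ref{bundles}. For $k\in k_0p^5\Z$ they are simply and tangentially homotopy equivalent by Lemmas \ref{triv} and \ref{tang}. To separate them we evaluate the $\rho$-invariant on a disc bundle, as S. Ottenburger \cite{O-11} did for circle bundles over $S^2\times S^2$.

The universal cover of $Y_k$ bounds the disc bundle $Z$ of $U_k\oplus U_{-k}$, and the action of $\Z/p$ extends to $Z$. By \cite[\S7]{AS-68}, $\rho(g,Y_k)$ is the difference between the fixed point term of the $G$-signature formula and the equivariant signature of $Z$. The latter vanishes because $H^6(Z)=0$.

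The fixed point set of $g$ is $S^4$, and the rotation angles are $\theta,2\theta\in(0,\pi)$. A pair of Chern roots $\pm y$ with angle $\alpha$ contributes the factor
\[\coth\frac{y+i\alpha}{2}\,\coth\frac{-y+i\alpha}{2}=\frac{\cos\alpha+\cosh y}{\cos\alpha-\cosh y}=-\cot^2\frac\alpha2\,\big(1-\Phi(\alpha)y^2+\dots\big),\]
where $\Phi(\alpha)=\cos\alpha/\sin^2\alpha$. We have $y^2=-ku$ for $U_k$ and $y^2=ku$ for $U_{-k}$, and $p_1(S^4)=0$. So, with a non-zero constant $C$ independent of $k$,
\[\rho(g,Y_k)=C\,k\,\cot^2\frac\theta2\,\cot^2\theta\,\big(\Phi(\theta)-\Phi(2\theta)\big).\]
The function $\Phi$ is strictly decreasing on $(0,\pi)$, and $\theta<\pi/2$. Hence $|\rho(g,Y_k)|\to\infty$ as $k\to\infty$.

The $\rho$-invariant is topologically invariant \cite[\S14B]{W-99}. So the maximum of $|\rho|$ over the non-trivial elements of the fundamental group depends only on the homeomorphism type. A subsequence of the $Y_k$ with $k\in k_0p^5\Z$ is therefore pairwise non-homeomorphic. \hfill$\square$

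\section{Manifolds of dimension six}

Let $X$ be a closed oriented simply connected spin $6$-manifold with torsion-free homology. On $H=H^2(X;\Z)$ there are the forms
\[\mu(x,y,z)=\langle xyz,[X]\rangle,\qquad p(x)=\langle p_1(X)x,[X]\rangle.\]
C.T.C. Wall \cite[Theorem 5]{W-66} proved that the even number $b_3$ and the isomorphism class of $(H,\mu,p)$ classify these manifolds up to oriented diffeomorphism. He also proved that a symmetric trilinear form $\mu$ and a linear form $p$ occur if and only if
\begin{equation}\label{wall}
\mu(x,x,y)\equiv\mu(x,y,y)\bmod2,\qquad p(x)\equiv4\mu(x,x,x)\bmod24
\end{equation}
for all $x,y\in H$. The pairs $(\mu,p)$ satisfying (\ref{wall}) form an abelian group $\mathcal W(H)$.

For $\ell\in\mathrm{Hom}(H,\Z)$ let $\ell^3$ be the trilinear form $\ell(x)\ell(y)\ell(z)$, and put $e(\ell)=(\ell^3,4\ell)$. This pair satisfies (\ref{wall}).

\begin{lem}\label{gen}
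The group $\mathcal W(H)$ is generated by finitely many elements $e(\ell)$.
\end{lem}
\textbf{Proof.} Choose a basis of $H$, with dual basis $\ell_1,\dots,\ell_r$. Let $\mu_{\alpha\beta\gamma}$ be the coefficients of $\mu$. We reduce a given pair $(\mu,p)\in\mathcal W(H)$ to zero in four steps.

First, subtracting multiples of the elements $e(\ell_\alpha+\ell_\beta+\ell_\gamma)$ removes all coefficients with three distinct indices.

Second, for $\alpha<\beta$ the integers $\mu_{\alpha\alpha\beta}$ and $\mu_{\alpha\beta\beta}$ have the same parity. For $e(\ell_\alpha+\ell_\beta)$ they are $(1,1)$, and for $e(\ell_\alpha-\ell_\beta)$ they are $(-1,1)$. So these coefficients can be removed, without changing any other coefficient that has at least two distinct indices.

Third, multiples of the $e(\ell_\alpha)$ remove the $\mu_{\alpha\alpha\alpha}$.

Now $\mu=0$, so $p$ is divisible by $24$. The last step uses $8e(\ell_\alpha)-e(2\ell_\alpha)=(0,24\ell_\alpha)$. \hfill$\square$

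\medskip
Every class $\ell\in H_2(X;\Z)=\mathrm{Hom}(H,\Z)$ is represented by an embedded $2$-sphere. Its normal bundle is trivial because $X$ is spin. Finitely many such spheres can be made disjoint by general position. Let $a$ generate $\pi_3(SO(3))$.

\begin{lem}\label{twist}
Let disjoint copies of $D^4\times S^2$ in $X$ represent the classes $\ell_1,\dots,\ell_j$. Let $X'$ be obtained by regluing the $i$-th copy with $\varphi_{a^{k_i}}$. Then $X'$ is simply connected and spin, it has torsion-free homology, and $b_3(X')=b_3(X)$. There is an identification $H^2(X';\Z)=H$ under which
\[(\mu',p')=(\mu,p)+\sum_i\epsilon_ik_i\,e(\ell_i),\]
with signs $\epsilon_i$ that do not depend on the $k_i$.
\end{lem}
\textbf{Proof.} Let $X_0$ be the complement of the open copies. Both $X$ and $X'$ arise from $X_0$ by attaching cells of dimensions $4$ and $6$. Hence $X'$ is simply connected and spin, and restriction to $X_0$ identifies the second cohomology groups. Also $H_2(X')\cong H_2(X)$ is free, so by Poincar\'e duality all homology of $X'$ is torsion-free. The Euler characteristics of $X$ and $X'$ agree, and therefore so do the third Betti numbers.

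Let $Q_k$ be the $S^2$-bundle over $S^4$ with clutching function $a^k$. It is the projective bundle of $U_{\pm k}$. Let $y\in H^2(Q_k;\Z)$ restrict to the chosen generator on the fibre. Then $y^2=\pm ku$, and the vertical tangent bundle has Euler class $2y$. Hence $p_1(Q_k)=4y^2$ and
\[\big(\langle y^3,[Q_k]\rangle,\ \langle p_1y,[Q_k]\rangle\big)=\pm k\,(1,4),\]
where the sign depends only on the orientations.

Glue $Q_{k_i}\times[0,1]$ to $X\times[0,1]$, identifying the $i$-th copy of $D^4\times S^2$ in $X\times\{1\}$ with the part of $Q_{k_i}\times\{1\}$ over a hemisphere. This gives an oriented bordism from $X\sqcup Q_{k_1}\sqcup\dots\sqcup Q_{k_j}$ to $X'$. By the Mayer--Vietoris sequence each $x\in H$ extends uniquely over the bordism, and the extension restricts to $\ell_i(x)y$ on $Q_{k_i}$. The bordism contains $X_0\times[0,1]$, so the restriction to $X'$ is the class identified with $x$ above. The formula now follows from the bordism invariance of characteristic numbers. \hfill$\square$

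\medskip\noindent
\textbf{Proof of Theorem \ref{six}.} It suffices to treat one pair of values $b_2=r$, $b_3=2t$. Let $X$ be the connected sum of $S^6$, $r$ copies of $S^2\times S^4$ and $t$ copies of $S^3\times S^3$. It has $\mu=0$ and $p=0$.

Choose disjoint copies of $D^4\times S^2$ in $X$ representing the finitely many classes given by Lemma \ref{gen}. By Lemma \ref{twist}, regluing them realizes every element of $\mathcal W(H)$. By Wall's theorem it therefore produces every manifold in the statement with these Betti numbers. Proposition \ref{local}, with $m=4$, $F=S^2$ and $G=SO(3)$, puts all of them into one class $\M(6,v,D)$. \hfill$\square$

\medskip\noindent
\textbf{Proof of Theorem \ref{main}(ii).} For each $k\in\Z$ Wall's theorem gives a manifold $X_k$ with $b_3=0$, $H=\Z x$, $\mu(x,x,x)=1$ and $p(x)=4+24k$. Its cohomology ring is $\Z[x]/(x^4)$. The map $X_k\to\C P^\infty$ classifying $x$ deforms into $\C P^3$, and there it is a homotopy equivalence by Whitehead's theorem.

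We have $p_1(X_k)=(4+24k)x^2$, and $x^2$ does not depend on the choice of the generator $x$. By \cite{No-65} the $X_k$ are pairwise non-homeomorphic. By Theorem \ref{six} they lie in one class $\M(6,v,D)$. \hfill$\square$

\section{Remarks}

\begin{rem}
\begin{itemize}
\item[(i)] By \cite{GPW-90} and \cite{JW-24}, our families have neither a uniform lower bound for the sectional curvature nor a uniform $L^{n/2}$-bound for the curvature tensor. Theorem \ref{main} shows that in those finiteness theorems these hypotheses cannot be replaced by a lower Ricci bound together with a prescribed homotopy type.
\item[(ii)] The bundles $Q_k$ lie in one class $\M^+(6,v)$ by Theorem \ref{bundles}. They give infinitely many homotopy types with the homology groups of $\C P^3$. We do not know whether $\M^+(6,v)$ can contain infinitely many homeomorphism types in a single homotopy type. The proof of Theorem \ref{main}(ii) twists along spheres in two different homology classes, and we control only a lower bound for the Ricci curvature between them.
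\item[(iii)] The method does not apply to bundles over $S^2$, because $S^1\times F$ has no metric of positive Ricci curvature. The question of the introduction is left open here for non-simply connected manifolds of dimensions four and five.
\end{itemize}
\end{rem}

\end{document}
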